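\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\set}[2]{\left\{ #1 \mid #2\right\}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}

\begin{document}

\title{Classification of Nash manifolds and submersions over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a finite extension of $\bbQ_p$. A Nash submersion over $K$ of positive relative dimension is determined, up to Nash isomorphism over its base, by the analytic types of its fibers and the collection of compact sets with compact preimage. It follows that every noncompact Nash manifold of dimension $d$ is Nash isomorphic to $K^d$, and that a submersion all of whose fibers are noncompact is globally a product. For Nash maps which lower dimension and have compact critical set, analytic right equivalence implies Nash right equivalence.
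\end{abstract}

\maketitle

\section{Introduction}

Serre \cite{ser} classified the compact analytic manifolds over a $p$-adic field $K$. If the residue field has $q$ elements, a nonempty compact manifold of dimension $d\geq 1$ is a disjoint union of $r$ balls, and the class of $r$ modulo $q-1$ is its only invariant. A noncompact second countable manifold is a disjoint union of countably many balls, and so is analytically isomorphic to $K^d$ (see for instance \cite[Appendix C]{cp}).

This last isomorphism comes from infinitely many unrelated choices. For the points of a smooth variety, or for an open semialgebraic set, one would like an isomorphism which is semialgebraic as well as analytic, that is, a Nash isomorphism. Nash manifolds over $K$ are the setting, for example, of the work of Hrushovski and Pillay on definable groups \cite{hp}. The difficulty is present for compact manifolds too as soon as they move in a family, since the number of balls used in Serre's argument need not stay bounded.

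Over the reals these questions have been studied thoroughly. Shiota \cite{shi} classified affine Nash manifolds by their compactifications, and found diffeomorphic ones which are not Nash isomorphic. Coste and Shiota \cite{cs} proved that a family of affine Nash manifolds becomes Nash trivial after a finite partition of the base.

Over $K$, Cluckers and Haskell \cite{ch} constructed a semialgebraic bijection between a ball and a punctured ball, and Cluckers \cite{clu} went on to show that dimension is the only invariant of infinite semialgebraic sets under semialgebraic bijections. Such bijections cannot in general be continuous. Darni\`ere's triangulation theorem \cite{dar} does produce homeomorphisms, but it is not a classification. To our knowledge both the classification of $p$-adic Nash manifolds and the Nash triviality of their families have remained open.

We settle both problems by classifying Nash submersions over an arbitrary base (Proposition \ref{main}). In each dimension $d\geq 1$ there are exactly $q$ nonempty Nash manifolds, namely Serre's $q-1$ and $K^d$. Unlike over $\bbR$, two submersions which are analytically isomorphic are always Nash isomorphic. No properness is assumed, and the isomorphism is defined over the whole base.

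Section \ref{nash} sets up clopen partitions and neighborhoods. In Section \ref{decomposition}, Denef's cell decomposition \cite{den} is used to trivialize a family over a dense open part of its base. Section \ref{submersions} passes from there to the classification, and Section \ref{critical} extends it to maps with compact critical set.

\section{Nash manifolds}
\label{nash}

\subsection{Definitions and notation}

Throughout, $K$ is a finite extension of $\bbQ_p$ with valuation ring $\cO$, uniformizer $\pi$, and residue field of size $q$. The valuation is normalized by $v(\pi)=1$, and $P_n$ is the group of nonzero $n^{\text{th}}$ powers. A \emph{ball} in $K^m$ is a set $x+\pi^j\cO^m$, so two balls which meet are nested.

\emph{Semialgebraic} means definable with parameters in the field $K$. An integer-valued function $\ell$ is semialgebraic if the relation $v(y)=\ell(x)$ is.

\begin{defn}
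A \emph{Nash manifold} of dimension $m$ is a Hausdorff $K$-analytic manifold with a finite atlas whose charts have semialgebraic images in $K^m$ and semialgebraic transition maps. A \emph{Nash map} is one which is both analytic and semialgebraic. A \emph{unit} is a Nash function without zeros.

A \emph{family of dimension $d$} is a Nash submersion $f:M\rightarrow B$, not necessarily surjective, with $\dim M=\dim B+d$. We put $M_Z:=f^{-1}(Z)$ and $M_b:=f^{-1}(b)$. For families over $B$, the notation $M\cong M'$ means that there is a Nash isomorphism commuting with the maps to $B$. Disjoint union is written $M+M'$, and $rM$ is the sum of $r$ copies of $M$.
\end{defn}

From here on, open, closed and clopen sets are understood to be semialgebraic, and covers and partitions to be finite.

We use the existence of semialgebraic Skolem functions \cite{vdd} and the dimension theory of \cite{sd}. Thus dimension does not increase under semialgebraic maps, it is additive in fibrations, and the frontier of a nonempty set has smaller dimension than the set. Discrete semialgebraic sets are finite, and the finite fibers of a semialgebraic map have bounded size.

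\emph{Cells} are defined by induction, starting from $K^0$. A cell in $K^m$ is a set
$$\set{(y,x)\in D\times K}{|\alpha(y)|\leq |x-c(y)|\leq|\beta(y)|,\ x-c(y)\in\lambda P_n}$$
which projects onto a cell $D\subseteq K^{m-1}$. Here $\lambda\in K$, the center $c$ is a Nash function on $D$, the bounds $\alpha,\beta$ are units on $D$, and either bound may be omitted. For $\lambda=0$ this is the graph of $c$. If $I\subseteq\{1,\ldots,m\}$ records the steps at which $\lambda\neq 0$, the cell is the graph of a Nash map over an open subset of $K^I$, and this gives it its Nash structure.

The following combines Denef's theorem \cite{den} with the piecewise analyticity of semialgebraic functions \cite{sd}. See also \cite{clu} for finite extensions of $\bbQ_p$.

\begin{prop}
\label{cells}
A semialgebraic subset of $K^m$ can be partitioned into cells, on each of which finitely many given semialgebraic functions are Nash.
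\qed
\end{prop}

By a \emph{stratum} we mean a relatively open subset of a cell. Being a graph over an open subset of $K^I$, it is a Nash retract of an open neighborhood. A stratum in $K^n\times K^d$ either has $I\supseteq\{1,\ldots,n\}$ or projects to a nowhere dense subset of $K^n$.

\begin{prop}
\label{strata}
Let $M\subseteq K^m$ be open, and let $\Sigma\neq\emptyset$ be closed in $M$. There is a closed $\Sigma_1\subseteq\Sigma$ of smaller dimension such that $\Sigma\setminus\Sigma_1$ is partitioned into relatively clopen strata of dimension $\dim\Sigma$.
\end{prop}

\begin{proof}
Partition $\Sigma$ into cells. Take for $\Sigma_1$ the closure in $M$ of the union of the cells of smaller dimension and the frontiers in $M$ of the others.
\end{proof}

\subsection{Partitions}

A \emph{gauge} on $M$ is a semialgebraic function $\tau:M\rightarrow\bbN$ for which all the sets $\{\tau\leq j\}$ are compact and open. A gauge is locally constant, and a closed set is compact exactly when the gauge is bounded on it.

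\begin{prop}
\label{partition}
Let $M$ be a Nash manifold.
\begin{enumerate}[(i)]
\item $M$ has a gauge.
\item Every open cover of $M$ is refined by a clopen partition.
\item Every open neighborhood of a closed set contains a clopen one. Finitely many disjoint closed sets have disjoint clopen neighborhoods.
\item If $\ell:M\rightarrow\bbZ$ is semialgebraic and locally constant, there is a unit $h$ with $v\circ h=\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
On an open $U\subseteq K^m$, a gauge is given by the least $j\geq 0$ such that $x\in\pi^{-j}\cO^m$ and $x+\pi^j\cO^m\subseteq U$.

Suppose that $M$ is covered by open sets $U_i$ with gauges $\tau_i$, and extend $\tau_i$ by $\infty$ outside $U_i$. As $M$ is Hausdorff, the sets $\{\tau_i\leq j\}$ are clopen in $M$. Hence $\tau:=\min\tau_i$ is a gauge, and sorting the points $x$ by the least $i$ with $\tau_i(x)=\tau(x)$ gives a clopen partition refining the cover. Applied to an atlas this proves (i). Every open subset then has a gauge, and (ii) follows.

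For (iii), apply (ii) to the cover $\{U,M\setminus A\}$, where $A$ is closed and $U\supseteq A$ is open. For disjoint closed sets $A_i$, apply it to the sets $M\setminus\bigcup_{j\neq i}A_j$.

In (iv) we may assume by (ii) that $M$ is open in $K^m$. Choose a semialgebraic $h_0$ with $v\circ h_0=\ell$, and partition $M$ into cells on which $h_0$ is Nash. If $r$ is a retraction onto one of the cells, the condition $v\circ h_0\circ r=\ell$ defines an open neighborhood of that cell, because both sides are locally constant. These neighborhoods cover $M$, and (ii) finishes the proof.
\end{proof}

In particular a Nash manifold is a finite sum of open subsets of $K^m$. The same is true over a base.

\begin{prop}
\label{localform}
A family $f:M\rightarrow B$ of dimension $d$ is isomorphic to a finite sum of open subsets of $B\times K^d$.
\end{prop}

\begin{proof}
By Proposition \ref{partition} we may assume that $M$ and $B$ are open in affine spaces, and that $d$ fixed coordinates complete $f$ to a local isomorphism $e:M\rightarrow B\times K^d$. It is enough to cover $M$ by open sets on which $e$ is injective.

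The fibers of $e$ are discrete, so they are finite of bounded size. By Skolem functions and Proposition \ref{cells}, $M$ is a finite union of semialgebraic sets $X$, each of which $e$ maps homeomorphically onto its image. We enlarge one such $X$ to an open set.

Call a ball $V\subseteq M$ good if $e$ is injective on $V$ and $e(V)\cap e(X)=e(V\cap X)$. Since the inverse of $e|_X$ is continuous, all small balls around a point $x\in X$ are good. Among balls of radius at most $1$, let $V_x$ be the largest good one containing $x$, and let $D_x$ be the largest one with $e(x)\in D_x\subseteq e(V_x)$.

Suppose that $D_x$ meets $D_{x'}$, say $D_{x'}\subseteq D_x$. Then $e(x')\in e(V_x)\cap e(X)$, so $x'\in V_x$, and maximality gives $V_{x'}=V_x$. Therefore $e$ is injective on the open semialgebraic set $\bigcup_{x\in X}\left(V_x\cap e^{-1}(D_x)\right)$.
\end{proof}

\subsection{Neighborhoods}

In the next two propositions $B$ is open in $K^n$. What matters in each is that the neighborhood obtained is closed as well as open, and so splits off as a summand.

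\begin{prop}
\label{tube}
Let $M\subseteq B\times K^e\times K^c$ be open. Suppose $Z$ is closed in $M$ and is the graph of a Nash map $s:Z_0\rightarrow K^c$, where $Z_0\subseteq B\times K^e$ is open. Then $Z$ has a clopen neighborhood $T\cong Z_0\times\cO^c$, with $Z$ corresponding to $Z_0\times\{0\}$.
\end{prop}

\begin{proof}
Choose $C$ clopen in $M$ with $Z\subseteq C\subseteq Z_0\times K^c$. The least $j\geq 0$ such that $C$ contains the ball of radius $|\pi|^j$ around $(z,s(z))$ is a locally constant function of $z$. Write it as $v(h(z))$ for a unit $h$. Then
$$T:=\set{(z,s(z)+h(z)y)}{z\in Z_0,\ y\in\cO^c}$$
is clopen in $Z_0\times K^c$ and contained in $C$. So it is clopen in $C$, and hence in $M$.
\end{proof}

\begin{prop}
\label{extension}
Let $M,M'$ be families of dimension $d$ over $B$, and let $Z$ be a stratum which is closed in $B$. Every isomorphism $\varphi:M_Z\rightarrow M'_Z$ over $Z$ extends to an isomorphism over $B$ between clopen neighborhoods $W\supseteq M_Z$ and $W'\supseteq M'_Z$.
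\end{prop}

\begin{proof}
Write $M=\sum M_i$ and $M'=\sum M'_j$ as in Proposition \ref{localform}. The closed sets $M_Z\cap M_i\cap\varphi^{-1}(M'_j)$ have disjoint clopen neighborhoods inside the respective $M_i$, and likewise for their images. Treating these one at a time, we may assume that $M$ and $M'$ are open in $B\times K^d$.

Write $\varphi(z,x)=(z,\varphi_z(x))$, and let $r$ be a retraction of an open neighborhood of $Z$ onto $Z$. The map
$$\Phi(b,x):=(b,\varphi_{r(b)}(x))$$
is an isomorphism between open subsets of $B\times K^d$, its inverse being formed in the same way from $\varphi^{-1}$. It restricts to an isomorphism $U\rightarrow U'$ between open neighborhoods of $M_Z$ in $M$ and of $M'_Z$ in $M'$.

Choose $C$ clopen in $M$ and $C'$ clopen in $M'$ with $M_Z\subseteq C\subseteq U$ and $M'_Z\subseteq C'\subseteq U'$. Then $W:=C\cap\Phi^{-1}(C')$ is clopen in $C$, and $W':=\Phi(W)=\Phi(C)\cap C'$ is clopen in $C'$.
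\end{proof}

\section{Decomposition}
\label{decomposition}

\subsection{Models}

The \emph{models} of dimension $d\geq 1$ are
$$\emptyset,\ \cO^d,\ 2\cO^d,\ \ldots,\ (q-1)\cO^d,\ K^d,$$
where the integers denote numbers of copies. Serre's theorem \cite{ser} says that for $r,r'\geq 1$, the manifolds $r\cO^d$ and $r'\cO^d$ are analytically isomorphic exactly when $r\equiv r' \pmod{q-1}$. So no two models of dimension $d$ are analytically isomorphic.

Put $N:=\cO\setminus\{0\}$, and for $a,s\geq 1$ put
$$H_{a,s}:=\pi^{a\bbZ}(1+\pi^s\cO).$$
This group has finite index in $K^\times$, so it is a finite union of cosets of some $P_n$ and is semialgebraic. Conversely, each $P_n$ contains such a group with $s$ as large as we wish. The use of power maps in the next proof is taken from \cite{ch,clu}.

\begin{prop}
\label{models}
There are Nash isomorphisms
\begin{enumerate}[(i)]
\item $N\cong 2N\cong N+\cO\cong K$, and $\lambda P_n\cap\cO\cong N$ for $\lambda\neq 0$;
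\item $K^d\cong K\times\cO^{d-1}\cong\cO^d\setminus\{0\}\cong K^d\setminus\cO^d$ for $d\geq 1$.
\end{enumerate}
Consequently, products of models, and finite sums of models of equal dimension, are isomorphic to models. Moreover $K^d+F\cong K^d$ for every model $F$ of dimension $d$.
\end{prop}

\begin{proof}
(i): Let $X:=H_{a,s}\cap\cO$. Note that any coset of $H_{a,s}$ meets $\cO$ in a scalar multiple of $X$. For large $s$ and $k\in\{2,3\}$, the map $x\mapsto x^k$ is an isomorphism from $H_{a,s}$ onto its subgroup $H_{ka,s+v(k)}$, which has index $kq^{v(k)}$. Hence
$$X\cong 2q^{v(2)}X\quad\text{and}\quad X\cong 3q^{v(3)}X.$$
If $p$ is odd, the first relation says $X\cong 2X$. If $p=2$, the second says $X\cong 3X$. Then every positive even multiple of $X$ is isomorphic to $2X$, and again the first relation gives $X\cong 2X$.

When $H_{a,s}\subseteq P_n$, both $N$ and $\lambda P_n\cap\cO$ are nonempty finite sums of copies of $X$, so both are isomorphic to $X$. The partition of $X$ into $1+\pi^s\cO$ and $\pi^aX$ gives $N\cong\cO+N$. Inversion gives $K\setminus\cO\cong N$, and so $K\cong\cO+N\cong N$.

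(ii): Partition $\cO^d\setminus\{0\}$ or $K^d\setminus\cO^d$ according to the first coordinate of maximal absolute value, and divide the other coordinates by that one. Each part becomes isomorphic to $N\times\cO^{d-1}$. Now use (i), adding $\cO\times\cO^{d-1}$ in the case of $K^d$.

The final assertions follow from (i), (ii) and $q\cO\cong\cO$.
\end{proof}

\begin{defn}
A family over $B$ is \emph{trivial} if it is isomorphic to $B\times F$ for a model $F$. It is \emph{piecewise trivial} if it is trivial over each member of a clopen partition of $B$.

A statement holds \emph{generically} if it holds over each of finitely many disjoint open subsets of $B$ whose union is dense.
\end{defn}

By Proposition \ref{cells}, a semialgebraic function on $B$ is generically Nash, and a semialgebraic condition on $b\in B$ has generically constant truth value. Together with Skolem functions, this allows any definable choice in the fibers to be made generically by a Nash function.

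\subsection{Families of curves}

A cell may be a union of a number of balls which grows without bound along the base. The idea in the next proof is to reassemble all but boundedly many of these balls into an annulus, and then to fill the hole with one more.

\begin{prop}
\label{curves}
Every family of dimension $1$ is generically trivial.
\end{prop}

\begin{proof}
By Propositions \ref{localform} and \ref{models} we may assume that $B\subseteq K^n$ and $M\subseteq B\times K$ are open. We work generically throughout. Then $M$ is partitioned into the graphs of Nash functions $c_1,\ldots,c_t$ and some open cells with base $B$. The center of each open cell agrees with a given $c_j$ either everywhere or nowhere.

A fiber of an open cell is closed in the complement of its center. So it can accumulate at $c_j(b)$ only if the cell has center $c_j$ and no lower bound. We can therefore choose a unit $h$ so that the balls $c_j(b)+h(b)\cO$ are disjoint, lie in $M_b$, and meet only open cells with the corresponding center and no lower bound. Removing these balls merely adds a lower bound to those cells. Thus $M$ is a sum of copies of $B\times\cO$ and of open cells, and it remains to treat one open cell. We translate its center to $0$.

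After cutting the cell in two if necessary, at least one bound is present. If there is only an upper bound $\beta$, we may assume that the coset $\beta(b)P_n$ is constant. Division by $\beta$ and Proposition \ref{models} then show that the cell is isomorphic to $B\times K$. The case of only a lower bound reduces to this by inversion.

Suppose both bounds are present. Choose $H=H_{a,s}\subseteq P_n$, let $k$ be its index in $K^\times$, and split the cell according to the cosets of $H$. On dividing a nonempty fiber by one of its elements of least valuation, we are left with fibers
$$X_b=\set{x\in H}{0\leq v(x)<a\ell(b)},\qquad \ell(b)\geq 1.$$
Write $\ell(b)=k\ell'(b)+r$ with $1\leq r\leq k$. We may assume $r$ constant, and choose a Nash function $w:B\rightarrow H$ with $v(w(b))=a\ell'(b)$. Let
$$Y_b:=\set{x\in H}{0\leq v(x)<v(w(b))}.$$
Then $X_b$ is the disjoint union of the $k$ sets $w(b)^iY_b$, for $0\leq i<k$, and the $r$ balls $w(b)^k\pi^{aj}(1+\pi^s\cO)$, for $0\leq j<r$.

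Take representatives $\mu_0,\ldots,\mu_{k-1}$ of $K^\times/H$ with $0\leq v(\mu_i)<a$. Multiplying the $i^{\text{th}}$ of the $k$ sets by $\mu_iw(b)^{-i}$ carries their union onto
$$\bigcup_{i<k}\mu_iY_b=\cO\setminus w(b)\cO.$$
An affine map carries one of the $r$ balls onto $w(b)\cO$, and each of the others onto a separate copy of $\cO$. All these maps are Nash in $(b,x)$ and have clopen domains. So the family is isomorphic to $B\times r\cO$.
\end{proof}

For proper families, generic triviality already gives a global statement. This will also be needed in the induction on the dimension.

\begin{prop}
\label{proper}
Suppose that every family of dimension $d$ is generically trivial.
\begin{enumerate}[(i)]
\item Given finitely many families of dimension $d$ over an open $B\subseteq K^n$, there are closed sets $B=B_0\supseteq\ldots\supseteq B_k=\emptyset$ such that each $B_i\setminus B_{i+1}$ is a stratum over which all the families are trivial.
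\item Every proper family of dimension $d$ is piecewise trivial.
\end{enumerate}
\end{prop}

\begin{proof}
(i): Given a nonempty closed $\Sigma\subseteq B$, apply Proposition \ref{strata}, and then generic triviality over each of the resulting strata. After enlarging $\Sigma_1$ by the closure of the exceptional sets, $\Sigma\setminus\Sigma_1$ is partitioned into relatively open strata over which the families are trivial. Remove these one at a time and continue with $\Sigma_1$, whose dimension is smaller.

(ii): We may assume $B$ open in $K^n$. Let $Z=B_i\setminus B_{i+1}$ be as in (i), with $M_Z\cong Z\times F$. The model $F$ is compact. Over $U:=B\setminus B_{i+1}$, Proposition \ref{extension} extends the isomorphism to clopen sets $W\subseteq M_U$ and $W'\subseteq U\times F$. By properness, the complements of $W$ and $W'$ have closed images in $U$, and these images miss $Z$. Hence $M$ is trivial over an open neighborhood of $Z$. Refine the resulting cover of $B$ to a clopen partition.
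\end{proof}

\subsection{Higher dimensions}

Cell decomposition in one variable leaves an exceptional set of smaller dimension, and a Nash isomorphism cannot ignore it. We deal with it by an absorption argument, in the manner of Pe{\l}czy\'nski's decomposition method for Banach spaces.

\begin{prop}
\label{generic}
Every family of dimension $d\geq 1$ is generically trivial.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=1$ being Proposition \ref{curves}. Let $d\geq 2$. As before, assume that $B\subseteq K^n$ and $M\subseteq B\times K^d$ are open, and fix a gauge $\tau$ on $M$.

Put $E:=B\times K^d$, and write $X\sim X'$ if $X+E\cong X'+E$ generically. This equivalence relation is compatible with sums, and $X\sim\emptyset$ whenever $X$ is generically trivial. By the induction hypothesis and Proposition \ref{models},
\begin{equation}
\label{products}
Y\times F\text{ is generically trivial}
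\end{equation}
if $0\leq e<d$, the set $Y\subseteq B\times K^e$ is open, and $F$ is a model of dimension $d-e$.

\medskip
{\bf Step 1:} \emph{If $\Sigma\subseteq M$ is closed and nowhere dense, then $M\sim M\setminus\Sigma$.}

By induction on $\dim\Sigma$ we may first remove the set $\Sigma_1$ of Proposition \ref{strata}. We then remove the strata one at a time, so it suffices to consider a stratum $Z$ which is closed in $M$.

If the projection of $Z$ to $B$ is nowhere dense, then $Z$ is generically empty. Otherwise $Z$ is a graph over an open set $Z_0\subseteq B\times K^e$ with $e<d$. For the neighborhood $T$ of Proposition \ref{tube} we have
$$M\cong (M\setminus T)+Z_0\times\cO^{d-e},\qquad
M\setminus Z\cong (M\setminus T)+Z_0\times(\cO^{d-e}\setminus\{0\}).$$
By Proposition \ref{models} and (\ref{products}), both are equivalent to $M\setminus T$.

\medskip
{\bf Step 2:} \emph{Generically $M+E\cong E$.}

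Apply Proposition \ref{curves} to the projection $M\rightarrow B\times K^{d-1}$. Outside a closed nowhere dense set, $M$ is a sum of families of the form (\ref{products}) with $e=d-1$. Step 1 now gives $M\sim\emptyset$.

\medskip
Compactness of $M_b$ is a semialgebraic condition on $b$, since it says that $\tau$ is bounded on $M_b$. So we may assume that either no fiber is compact or all of them are.

\medskip
{\bf Step 3:} \emph{If no fiber is compact, then generically $M\cong E$.}

Choose a semialgebraic map $\sigma:B\times N\rightarrow M$ over $B$ with $\tau(\sigma(b,t))\geq v(t)$, and let $\Sigma$ be the closure of its image in $M$. The fibers of $\Sigma$ are noncompact, hence infinite, so $\dim\Sigma=n+1$.

The set $\Sigma_1$ of Proposition \ref{strata} has dimension at most $n$, so generically its fibers are finite. We may then choose a unit $h$ on $B$ with $\tau(b,x)<v(h(b))$ on $\Sigma_1$. The set
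$$M^*:=\set{(b,x)\in M}{\tau(b,x)\geq v(h(b))}$$
is clopen in $M$, and its complement has compact fibers. Thus $\Sigma\cap M^*$ still has noncompact fibers, and it is a finite union of strata of dimension $n+1$ which are closed in $M$.

Generically one of these strata has all its fibers noncompact. It is a graph over an open set $Z_0\subseteq B\times K$, and Proposition \ref{curves} gives $Z_0\cong B\times K$ generically. By Proposition \ref{tube}, $M$ has a summand $Z_0\times\cO^{d-1}\cong E$. As $E\cong 2E$, it follows that $M\cong M+E$, and Step 2 applies.

\medskip
{\bf Step 4:} \emph{If all fibers are compact, then $M$ is generically trivial.}

We may assume the fibers nonempty. The maximum of $\tau$ on $M_b$ is a semialgebraic function of $b$, so generically it is locally constant. Then $M\rightarrow B$ is proper, and so is $M\rightarrow B\times K^{d-1}$. By Proposition \ref{proper} in dimension $1$, the latter family is piecewise trivial. Hence $M$ is a sum of families of the form (\ref{products}).
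\end{proof}

The conclusions of Proposition \ref{proper} are therefore available in every dimension. Taking a point as the base, we also obtain the classification of manifolds.

\begin{prop}
\label{manifolds}
A nonempty Nash manifold of dimension $d\geq 1$ is Nash isomorphic to exactly one of $\cO^d,2\cO^d,\ldots,(q-1)\cO^d,K^d$. In particular, if it is not compact then it is Nash isomorphic to $K^d$.
\qed
\end{prop}

\section{Equivalence of submersions}
\label{submersions}

Without properness, a trivialization over a stratum $Z$ need not extend over any neighborhood of $Z$. Parts of the nearby fibers may run off to infinity as $Z$ is approached, and the fibers alone do not detect this.

\begin{example}
Over $B=\cO$, let $M:=B\times\cO$ and $M':=M+N\times(q-1)\cO$. Every fiber of either family is isomorphic to $\cO$. But $M$ is proper and $M'$ is not.
\end{example}

The plan is to match two families on neighborhoods of their parts over $Z$, remove those neighborhoods, and continue over $B\setminus Z$. The next proposition ensures that the removal calls for no new strata, so that the process terminates.

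\begin{prop}
\label{removal}
Let $M\rightarrow Y$ be a piecewise trivial family of dimension $d\geq 1$, and let $W\subseteq M$ be clopen and proper over $Y$. Then $M\setminus W$ is piecewise trivial.
\end{prop}

\begin{proof}
We may assume $M=Y\times F$. If $F$ is compact, then $M\setminus W$ is proper and Proposition \ref{proper} applies.

Let $F=K^d$. Over a small ball in $Y$, the set $W$ is compact and open, and so is a finite union of products of balls. Hence the subset $W_y\subseteq K^d$ is a locally constant function of $y$. By Proposition \ref{partition}(iv) there is a unit $h$ with $W_y\subseteq h(y)\cO^d$, and after rescaling, $W\subseteq Y\times\cO^d$. Now $M\setminus W$ is the sum of $Y\times(K^d\setminus\cO^d)$ and a proper family. We conclude by Propositions \ref{proper} and \ref{models}.
\end{proof}

We can now prove the main result.

\begin{prop}
\label{main}
For Nash submersions $f:M\rightarrow B$ and $g:M'\rightarrow B$ of relative dimension $d\geq 1$, the following are equivalent:
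\begin{enumerate}
\item There is a Nash isomorphism $\psi:M\rightarrow M'$ with $g\circ\psi=f$.
\item There is an analytic isomorphism $\psi:M\rightarrow M'$ with $g\circ\psi=f$.
\item For every $b\in B$ the fibers $M_b$ and $M'_b$ are analytically isomorphic, and for every compact $C\subseteq B$, semialgebraic or not, $M_C$ is compact if and only if $M'_C$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Only (3)$\Rightarrow$(1) needs proof, and we may assume $B$ open in $K^n$. By Proposition \ref{proper} there are closed sets $B=B_0\supseteq\ldots\supseteq B_k=\emptyset$ such that each $B_i\setminus B_{i+1}$ is a stratum over which both families are \emph{piecewise} trivial. We argue by induction on the length $k$ of such a chain, the case $k=0$ being vacuous.

Let $Z:=B_{k-1}$. The induction hypothesis applies over the complement of any clopen neighborhood of $Z$. We are therefore free to replace $B$ by a clopen neighborhood of $Z$, and by Proposition \ref{partition} these can be taken inside any open one. We may also treat the members of a clopen partition of $Z$ separately. So assume that there is a Nash retraction $r:B\rightarrow Z$ and that both families are trivial over $Z$. By (3) they have the same model $F$ there.

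Proposition \ref{extension} gives an isomorphism $\Phi:W\rightarrow W'$ between clopen neighborhoods of $M_Z$ and $M'_Z$. We claim that after shrinking $B$ and $W$, always with $W'=\Phi(W)$, we can arrange that
\begin{equation}
\label{arrange}
W\text{ is proper over }B\setminus Z,\qquad\text{and}\qquad f(M\setminus W)=g(M'\setminus W').
\end{equation}
Let $\tau$ be a gauge on $M$.

\begin{itemize}
\item
\emph{Case 1:} $F$ is compact.

Let $m(z)$ be the maximum of $\tau$ on $M_z$, or $-1$ if $F$ is empty. Since $M_Z\cong Z\times F$, this function is locally constant. Replace $W$ by
$$\set{x\in W}{\tau(x)\leq m(r(f(x)))}.$$
Now $W$ is proper over all of $B$, and therefore so is $W'$.

It remains to see that the symmetric difference of $f(M\setminus W)$ and $g(M'\setminus W')$ has no point of $Z$ in its closure, for then we can shrink $B$ to avoid it. Suppose otherwise. By symmetry, we may assume that there is a sequence $b_i\rightarrow z\in Z$ with
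$$b_i\in g(M'\setminus W'),\qquad b_i\notin f(M\setminus W).$$
Let $C$ be the compact set consisting of $z$ and the $b_i$. Then $M_C=W_C$ is compact. On the other hand, $M'_C\setminus W'$ is closed in $M'_C$ and maps onto the noncompact set $C\setminus\{z\}$. So $M'_C$ is not compact, contradicting (3).

\item
\emph{Case 2:} $F=K^d$.

Since $f$ is open, we may assume $f(W)=B$. Let $\theta(b)\in\bbN\cup\{\infty\}$ be the supremum of $\tau$ on $W_b$. For each $j\in\bbN$, the set
$$\{\theta\geq j\}=f(W\cap\{\tau\geq j\})$$
is open and contains $Z$.

For $b\notin Z$, let $D_b$ be the largest ball of radius at most $1$ with $b\in D_b\subseteq B\setminus Z$. Take a gauge $\rho$ on $B\setminus Z$ and define
$$\ell(b):=\min\Big\{\rho(b),\ \inf_{D_b}\theta-1\Big\}.$$
This integer-valued function is semialgebraic and locally constant on $B\setminus Z$, and $\ell<\theta$. Any ball containing both $b$ and a point $z\in Z$ contains $D_b$. It follows that $\ell(b)\rightarrow\infty$ as $b\rightarrow z$.

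Consider
$$R:=\set{x\in W}{f(x)\notin Z,\ \tau(x)>\ell(f(x))}.$$
This set is clopen in $W\setminus M_Z$. It has no limit point in $M_Z$, because $\tau$ is locally constant while $\ell$ tends to infinity along $Z$. So $R$ is clopen in $W$, and we replace $W$ by $W\setminus R$.

The bound $\tau\leq\ell\circ f$ makes the new $W$ proper over $B\setminus Z$. Since $\ell<\theta$, we have $f(R)=g(\Phi(R))=B\setminus Z$. Thus both images in (\ref{arrange}) equal $B\setminus Z$.
\end{itemize}

With (\ref{arrange}) established, regard $M\setminus W$ and $M'\setminus W'$ as families over $B\setminus Z$. We check that they satisfy (3). For compact $C\subseteq B\setminus Z$, the sets $W_C$ and $W'_C$ are compact, so the condition on preimages is inherited. In particular, the two fibers over a point $b$ are both compact or both noncompact. In the second case they are isomorphic by Proposition \ref{manifolds}.

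In the first case, (\ref{arrange}) shows that they are both empty or both nonempty. They are obtained from the isomorphic compact manifolds $M_b$ and $M'_b$ by removing the isomorphic summands $W_b$ and $W'_b$. Their numbers of balls therefore agree modulo $q-1$, and they are again isomorphic.

By Proposition \ref{removal}, the two new families are piecewise trivial over each of the remaining $k-1$ strata. The induction hypothesis gives an isomorphism $M\setminus W\rightarrow M'\setminus W'$, and its sum with $\Phi$ is the required $\psi$.
\end{proof}

Comparing a family with a product gives a triviality theorem in which the base is not subdivided.

\begin{prop}
\label{trivial}
Let $M\rightarrow B$ be a Nash submersion of relative dimension $d\geq 1$.
\begin{enumerate}[(i)]
\item If no fiber is compact, then $M\cong B\times K^d$.
\item If it is proper and all fibers are analytically isomorphic to $r\cO^d$, then $M\cong B\times r\cO^d$.
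\qed
\end{enumerate}
\end{prop}

\begin{example}
Broughton's polynomial $x+x^2y$ \cite{bro} has no critical points, and its fibers in $K^2$ are all unbounded. It is therefore the first coordinate of a Nash automorphism of $K^2$. Over $\bbR$ it is not even topologically trivial near the value $0$, where the number of components of the fiber jumps from two to three.
\end{example}

\section{Maps with critical points}
\label{critical}

Near a single point, an analytic equivalence can be replaced by a Nash one using Artin's approximation theorem \cite[Theorem 1.10]{art}. We need the following case. Let $K\langle X\rangle$ be the ring of algebraic power series in $X=(X_1,\ldots,X_m)$, which is the henselization of $K[X]$ at the origin. Then any solution in $K[[X]]$ of a polynomial system over $K\langle X\rangle$ is congruent modulo $(X)^2$ to a solution in $K\langle X\rangle$. Proposition \ref{main} takes care of everything away from the critical points.

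\begin{prop}
\label{maps}
Let $f:M\rightarrow B$ and $g:M'\rightarrow B$ be Nash maps with $\dim M>\dim B$, and suppose that the set of critical points of $f$ is compact. If $f=g\circ\psi$ for an analytic isomorphism $\psi:M\rightarrow M'$, then the same holds for a Nash isomorphism.
\end{prop}

\begin{proof}
Write $M$ as a sum of open subsets of $K^m$, so that we may speak of balls in $M$. Let $a$ be a critical point, and take coordinates $X$ centered at $a$ and $Y$ centered at $\psi(a)$.

The Taylor series of Nash functions are algebraic. Thus the components of $f$ lie in $K\langle X\rangle$, and those of $g$ are regular functions on an affine \'etale neighborhood $V$ of the origin in $Y$-space. The series of $\psi$ lifts to a $K[[X]]$-point of $V$, and $g\circ\psi=f$ is a polynomial condition on this point with coefficients in $K\langle X\rangle$. Artin's theorem gives an algebraic solution agreeing with it modulo $(X)^2$. By the implicit function theorem, this solution defines a Nash map $\psi_a$ near $a$ with $g\circ\psi_a=f$.

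The analytic germ $\psi^{-1}\circ\psi_a$ fixes $a$ and has the identity as its derivative there. It is therefore an automorphism of every sufficiently small ball around $a$. Choose one such ball $W_a$. Then $\psi_a$ is a Nash isomorphism from $W_a$ onto $\psi(W_a)$.

Finitely many of the $W_a$ cover the critical set, and we may take them disjoint by keeping only the maximal ones. Let $W$ be their union. The $\psi_a$ combine to a Nash isomorphism $W\rightarrow\psi(W)$ over $B$. The complements $M\setminus W$ and $M'\setminus\psi(W)$ are clopen, and they are families over $B$ which $\psi$ identifies analytically. By Proposition \ref{main} they are Nash isomorphic.
\end{proof}

This applies in particular to polynomial functions of two or more variables with finitely many critical points. We do not know whether compactness of the critical set can be dropped. To follow the method used here, one would need a substitute for Proposition \ref{extension} along a noncompact stratum of critical points, together with a cancellation argument to take the place of counting balls modulo $q-1$.

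\end{document}
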